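\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\ul}{\underline}
\let\Re\relax
\DeclareMathOperator{\Re}{Re}

\begin{document}

\begin{center}
{\bf\Large $BC$ Toda chain: product formula and positive convolution}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove a product formula for the wave functions of the quantum $BC_n$ Toda chain, for any number of particles and arbitrary boundary coupling $g$. Its kernel does not depend on the spectral parameters. It is an explicit integral over symplectic Gelfand--Tsetlin patterns, in which the boundary is represented by a Gaussian transform of a power of a continuant. We show that the kernel is nonnegative exactly when $g\geq 0$, in every rank. In this range the normalized wave functions are characters of a commutative, associative, probability preserving convolution.
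\end{abstract}

\tableofcontents

\section{Introduction}

We study the Toda chain with a Morse boundary term \cite{Skl},
\begin{equation}\label{H}
\mathbb H=-\sum_{j=1}^n\partial_{x_j}^2+2\sum_{j=1}^{n-1}e^{x_j-x_{j+1}}+2\alpha\,e^{-x_1}+\beta^2e^{-2x_1},
\qquad \beta>0,\qquad g=\frac12+\frac\alpha\beta .
\end{equation}
Belousov, Derkachov and Khoroshkin \cite{BDK1,BDK2} found Gauss--Givental and Mellin--Barnes integrals for its wave functions $\Psi_\lambda(x)$. They also identified them with the hyperoctahedral Whittaker functions of \cite{DE}, and diagonalized a one-parameter family of Baxter operators.

Here we construct an $n$-parameter family of integral operators whose eigenvalue is the wave function itself:
\begin{equation}\label{product}
\Psi_\lambda(x)\,\Psi_\lambda(y)=\int_{\R^n}dz\;K(x,y,z)\,\Psi_\lambda(z).
\end{equation}
Such a formula plays the role of $e^{\ii\lambda x}e^{\ii\lambda y}=e^{\ii\lambda(x+y)}$ in Fourier analysis. When $K\geq0$ it supplies the eigenfunction transform with translations and a convolution. It is also the continuous analogue of the Littlewood--Richardson rule.

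Two cases were known. The $B$ and $C$ chains ($\beta=0$ or $\alpha=0$) come from split Lie groups. For all such groups a positive product formula was obtained by Chhaibi \cite[Section 5.6.5]{C} from the geometric crystals of Berenstein and Kazhdan \cite{BK}. For one particle and arbitrary $g$, formula \eqref{product} is due to Sousa, Guerra and Yakubovich \cite{SGY}, who noted that its kernel is positive for $g\geq0$. For the related Heckman--Opdam functions of type $BC_n$, R\"osler \cite{R} obtained positive product formulas along three series of couplings by interpolating between Grassmannians.

For $n\geq2$ and $\alpha\beta\neq0$ the theory of geometric crystals does not apply, and to our knowledge no product formula was available. The kernel found below contains an oscillatory integral, so its positivity is a separate problem. We settle both questions for all $n$ and $g$.

In the next two subsections we fix notation and write down the kernel. The results are stated in Section~\ref{sec:results}.

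\subsection{Patterns and wave functions}

Shifting all coordinates by $\ln\beta$, we assume from now on that $\beta=1$. Put $\nu=2g-1$, so that
\[
\mathbb H=-\Delta+V(x),\qquad V(x)=e^{-2x_1}+\nu e^{-x_1}+2\sum_{k=1}^{n-1}e^{x_k-x_{k+1}} .
\]
Let $\alpha_0=e_1$ and $\alpha_k=e_{k+1}-e_k$ be the simple roots. We write $x\to\infty$ if $\alpha_k\cdot x\to+\infty$ for all $k$. An underlined tuple denotes the sum of its entries, and $\Gamma(a\pm b)=\Gamma(a+b)\Gamma(a-b)$.

A \emph{pattern} $\pp$ with top row $y\in\R^n$ is an array of real numbers $\xi_{k,j},\zeta_{k,j}$, $1\leq j\leq k\leq n$, with $\xi_{n,j}=y_j$. Its rows are denoted by $\xi_k,\zeta_k\in\R^k$, and $d\pp$ is Lebesgue measure in the $n^2$ free entries. When an entry with $j>k$ occurs in a formula, it equals $+\infty$. Define
\[
a_{k,j}=e^{\zeta_{k,j}}\bigl(e^{-\xi_{k,j}}+e^{-\xi_{k-1,j}}\bigr),\qquad
b_{k,j}=e^{-\zeta_{k,j}}\bigl(e^{\xi_{k,j-1}}+e^{\xi_{k-1,j-1}}\bigr)\ \ (j\geq2),\qquad b_{k,1}=e^{-\zeta_{k,1}},
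\]
and abbreviate $a_k=a_{k,1}$, $b_k=b_{k,1}$. The bulk potential and the weight $w\in\R^n$ of the pattern are
\[
W=\sum_{2\leq j\leq k\leq n}(a_{k,j}+b_{k,j}),\qquad w_k=\ul\xi_k+\ul\xi_{k-1}-2\ul\zeta_k\qquad(\ul\xi_0=0).
\]
For $g>0$ and $\lambda\in\R^n$ the wave function of \cite{BDK1} is the absolutely convergent integral
\begin{equation}\label{GG}
\Psi_\lambda(y)=\int d\pp\;e^{\ii\lambda\cdot w-W}\prod_{k=1}^n\frac{2^{\ii\lambda_k}\,e^{-a_k}}{\Gamma(g-\ii\lambda_k)}\,(1+b_k)^{-\ii\lambda_k-g}(1-b_k)^{-\ii\lambda_k+g-1}\,\mathbf 1_{b_k<1}.
\end{equation}
It satisfies $\mathbb H\Psi_\lambda=(\lambda\cdot\lambda)\Psi_\lambda$ \cite[Theorem 1]{BDK1}, and it is invariant under signed permutations of $\lambda$ \cite[Theorem 2.1]{BDK2}. By Proposition~\ref{prop:Abel} below it is entire in $\lambda$ and $g$. This defines it for all their values.

\subsection{The kernel}

\paragraph{Boundary function.} The continuant $Z=Z_n(\sigma|\theta)$ is the polynomial in $\sigma_1,\dots,\sigma_n$ and $\theta_1,\dots,\theta_{n-1}$ given by
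\[
Z_0=1,\qquad Z_1=\sigma_1,\qquad Z_j=\sigma_jZ_{j-1}+\theta_{j-1}Z_{j-2}.
\]
The ratios $\rho_j=Z_j/Z_{j-1}$ satisfy $\rho_j=\sigma_j+\theta_{j-1}/\rho_{j-1}$. If $\Re\sigma_j>0$ and $\theta_k\geq0$ for all $j,k$, then $\Re\rho_j\geq\Re\sigma_j$. This is the simplest case of the Heilmann--Lieb theorem \cite{HL}. We may therefore define $Z^{-\nu}=\prod_j\rho_j^{-\nu}$ with principal branches, and set
\begin{equation}\label{F}
F_n(r|\theta)=\int_{(c+\ii\R)^n}\prod_{j=1}^n\frac{d\sigma_j}{\ii\sqrt{2\pi}}\;e^{\sigma_j^2/2-\sigma_jr_j}\;Z_n(\sigma|\theta)^{-\nu},\qquad c>0 .
\end{equation}
In particular, $F_1(r)=e^{-r^2/4}D_{-\nu}(r)$, where $D$ is the parabolic cylinder function, and $F_n(r|0)=\prod_jF_1(r_j)$.

\paragraph{Monomials.} Let $x\in\R^n$. For each \emph{level} $k=1,\dots,n-1$ consider the four sequences
\begin{align*}
v^+&=(\zeta_{k+1,1},\,\xi_{k,1},\,\zeta_{k+1,2},\,\xi_{k,2},\dots),&
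\tilde v^+&=(\zeta_{k,1},\,\xi_{k+1,1},\,\zeta_{k,2},\,\xi_{k+1,2},\dots),\\
v^-&=(\zeta_{k,1},\,\xi_{k,1},\,\zeta_{k,2},\,\xi_{k,2},\dots),&
\tilde v^-&=(\zeta_{k+1,1},\,\xi_{k-1,1},\,\zeta_{k+1,2},\,\xi_{k-1,2},\dots).
\end{align*}
Put
\begin{equation}\label{mon}
\begin{gathered}
E_k=\exp\bigl(x_k-x_{k+1}+\ul\zeta_{k+1}-\ul\zeta_k-\ul\xi_k+\ul\xi_{k-1}\bigr),\qquad \theta_k=2E_k,\\
E^\pm_{k,i}=E_k\exp\sum_{q=1}^i(v^\pm_q-\tilde v^\pm_q),\qquad 1\leq i\leq N_\pm,\qquad N_+=2k,\quad N_-=2k-1 .
\end{gathered}
\end{equation}
Finally, let
\[
\eta=e^{\zeta_{1,1}-x_1},\qquad r_k=a_k+b_k+\eta\,\delta_{k,1},\qquad c_\nu=2^{\nu/2}/\sqrt\pi .
\]

\paragraph{Translation operator.} Define
\begin{equation}\label{U}
U(x|\pp)=c_\nu^n\,\exp\Bigl(-W-\sum_{k,i,\pm}E^\pm_{k,i}+\sum_{k=1}^na_kb_k+\eta(a_1+b_1)\Bigr)\,F_n(r|\theta),
\end{equation}
\begin{equation}\label{T}
[T_yf](x)=\int d\pp\;U(x|\pp)\,f(x+w)=\int_{\R^n}dz\;K(x,y,z)\,f(z),
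\end{equation}
where $\pp$ has top row $y$. Thus $K(x,y,z)$ equals $2^{-n}$ times the integral of $U$ over $n^2-n$ entries, with the entries $\zeta_{k,k}$ determined by $w=z-x$.

\subsection{Main results}\label{sec:results}

\begin{theorem}\label{thm:prod}
For all $n\geq1$, $g\in\R$, $\lambda\in\C^n$ and $x,y\in\R^n$ the product formula \eqref{product} holds with the kernel \eqref{T}. The integral converges absolutely.
\end{theorem}

\begin{theorem}\label{thm:pos}
Let $n\geq1$. The kernel $K$ is nonnegative on $\R^{3n}$ if and only if $g\geq0$.
\end{theorem}

The threshold does not depend on $n$. It lets the boundary potential be attractive ($\alpha<0$) up to the point where it binds a particle.

For $g\geq0$ the function $\Psi_0$ is strictly positive, and we set
\begin{equation}\label{conv}
\delta_x*\delta_y=\frac{K(x,y,z)\,\Psi_0(z)}{\Psi_0(x)\,\Psi_0(y)}\,dz .
\end{equation}

\begin{theorem}\label{thm:conv}
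The kernel $K(x,y,z)$ is symmetric in its three arguments. For $g\geq0$ formula \eqref{conv} makes the finite measures on $\R^n$ a commutative associative Banach algebra, in which the convolution of probability measures is a probability measure. The functions $\Psi_\lambda/\Psi_0$, $\lambda\in\R^n$, are characters of this algebra. The translations $f\mapsto\int f\,d(\delta_x*\delta_y)$ are contractions of $L^q(\R^n,\Psi_0^2\,dx)$ for $1\leq q\leq\infty$.
\end{theorem}

\begin{example}
For $n=1$ put $r=(e^x+e^y+e^z)\,e^{-(x+y+z)/2}$. Then
\[
K(x,y,z)=\frac{2^{\nu/2-1}}{\sqrt\pi}\,\exp\Bigl(e^{-x}+e^{-y}+e^{-z}-\frac{r^2}4\Bigr)D_{-\nu}(r),
\]
which is the kernel of \cite[Theorem 3.1]{SGY}.
\end{example}

\begin{example}
For any $n$ the boundary function is elementary at two values of the coupling:
\[
F_n=e^{-r\cdot r/2}\quad(g=\tfrac12),\qquad\qquad F_n=Z_n(r|\theta)\,e^{-r\cdot r/2}\quad(g=0).
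\]
\end{example}

Section~\ref{sec:F} is devoted to the boundary function and its positivity. In Section~\ref{sec:GG} we rewrite the wave function as a Fourier transform in $w$. In Section~\ref{sec:prod} we show that $T_y$ commutes with $\mathbb H$ and compute its eigenvalues. Theorem~\ref{thm:conv} is proved in Section~\ref{sec:conv}, and the estimates are collected in the appendices.

\section{Boundary function}\label{sec:F}

For a function of one variable write
\[
\langle h\rangle_r=\int_{c+\ii\R}\frac{d\sigma}{\ii\sqrt{2\pi}}\,e^{\sigma^2/2-\sigma r}\,h(\sigma).
\]
Then $\langle e^{-\sigma t}\rangle_r=e^{-(r+t)^2/2}$. Writing $\sigma^{-m}$ as a Laplace integral and continuing in $m$, we get
\begin{equation}\label{power}
\langle\sigma^{-m}\rangle_0=\frac{2^{m/2-1}\,\Gamma(m/2)}{\Gamma(m)}=\frac{\sqrt\pi\;2^{-m/2}}{\Gamma\bigl(\frac{m+1}2\bigr)} .
\end{equation}

\subsection{Local relations}

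Put $\vartheta_k=\theta_k\partial_{\theta_k}$. Terms containing $\theta_0$, $\theta_n$, $\vartheta_0$ or $\vartheta_n$ are understood to be zero.

\begin{lemma}\label{lem:Z}
We have $(\sigma_1\partial_{\sigma_1}+\vartheta_1)Z=Z$, and $L_jZ=0$ for $j=1,\dots,n$, where
\[
L_j=\theta_j\partial_{\sigma_{j+1}}-\theta_{j-1}\partial_{\sigma_{j-1}}+\sigma_j(\vartheta_{j-1}-\vartheta_j).
\]
\end{lemma}

\begin{proof}
The continuant is the sum over coverings of $\{1,\dots,n\}$ by single sites of weight $\sigma_j$ and pairs $\{k,k+1\}$ of weight $\theta_k$. Site $1$ is covered exactly once, which gives the first relation.

Let $Z_{[i,j]}$ be the continuant of an interval. Then
\[
(\theta_j\partial_{\sigma_{j+1}}-\sigma_j\vartheta_j)Z=\theta_j\bigl(Z_{[1,j]}-\sigma_jZ_{[1,j-1]}\bigr)Z_{[j+2,n]}=\theta_{j-1}\theta_j\,Z_{[1,j-2]}\,Z_{[j+2,n]} .
\]
By reflection, $(\theta_{j-1}\partial_{\sigma_{j-1}}-\sigma_j\vartheta_{j-1})Z$ has the same value.
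\end{proof}

\subsection{Positivity}

\begin{proposition}\label{prop:Fpos}
Let $\nu\geq-1$. Then $F_n(r|\theta)\geq0$ whenever all $r_j,\theta_k\geq0$. Moreover, $F_1(r)>0$ for $r>0$.
\end{proposition}

\begin{proof}
The cases $\nu=0$ and $\nu=-1$ are explicit, and by continuity we may assume $\theta_k>0$. We first reduce to $r=0$, and then treat negative and positive $\nu$ by different arguments.

\paragraph{Reduction to $r=0$.} For $r>0$ let $\ell_r(du)=r(2\pi u^3)^{-1/2}e^{-r^2/2u}du$ on $u>0$, and let $\ell_0=\delta_0$. These probability measures satisfy $\int e^{-ut^2/2}\ell_r(du)=e^{-rt}$ for $t\geq0$. For $\Re\rho\geq0$ and $\Re\nu>-1$ we claim that
\begin{equation}\label{subord}
\bigl\langle(\sigma+\rho)^{-\nu}\bigr\rangle_r=e^{-r^2/2}\int\ell_r(du)\,\bigl\langle(\sigma\sqrt{1+u}+\rho)^{-\nu}\bigr\rangle_0 .
\end{equation}
If $\Re\nu>0$, both sides equal $\Gamma(\nu)^{-1}\int_0^\infty t^{\nu-1}e^{-\rho t-(r+t)^2/2}dt$. Both sides are analytic for $\Re\nu>-1$, because the density of $\ell_r$ is $O(u^{-3/2})$. This proves \eqref{subord}. Together with \eqref{power} it gives $F_1(r)>0$.

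As a function of one variable $\sigma_j$, the continuant is $Z_{[1,j-1]}Z_{[j+1,n]}(\sigma_j+\rho)$, where
\[
\rho=\theta_{j-1}\frac{Z_{[1,j-2]}}{Z_{[1,j-1]}}+\theta_j\frac{Z_{[j+2,n]}}{Z_{[j+1,n]}},\qquad\Re\rho\geq0 .
\]
Apply \eqref{subord} in each variable in turn. With $l_j=\sqrt{1+u_j}$, the homogeneity of $Z$ gives
\[
F_n(r|\theta)=e^{-r\cdot r/2}\int\prod_{j=1}^n\ell_{r_j}(du_j)\,l_j^{-\nu}\;F_n\Bigl(0\,\Big|\,\frac{\theta_1}{l_1l_2},\dots,\frac{\theta_{n-1}}{l_{n-1}l_n}\Bigr).
\]
So it suffices to consider $r=0$ and $n\geq2$.

\paragraph{The case $-1<\nu<0$.} Put $s=-\nu$. Since $|Z|^s$ is polynomially bounded, we can let $c\to0$ in \eqref{F}. Then $\sigma_j=\ii N_j$ with independent standard Gaussian variables $N_j$, and $\rho_j=\ii u_j$ with $u_1=N_1$, $u_j=N_j-\theta_{j-1}/u_{j-1}$. If $\phi$ is the standard Gaussian density, we obtain
\[
F_n(0|\theta)=\int_\R P_n(u)\,du,\qquad P_1(u)=(\ii u)^s\phi(u),\qquad P_{j+1}(u)=(\ii u)^s\int_\R\phi\Bigl(u+\frac{\theta_j}v\Bigr)P_j(v)\,dv .
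\]
All $P_j$ are integrable, and $P_j(-u)=\overline{P_j(u)}$.

Let $\mathcal C$ be the closed convex sector $0\leq\arg\leq\pi s/2$. We show by induction that $P_j(u)\in\mathcal C$ for $u>0$. This is clear for $j=1$. For $u,v>0$ put $A=\phi(u+\theta_j/v)$ and $A'=\phi(u-\theta_j/v)$, so that $A\leq A'$. The points $v$ and $-v$ together contribute
\[
A\,P_j(v)+A'\,\overline{P_j(v)}=2A\Re P_j(v)+(A'-A)\,\overline{P_j(v)}
\]
to the integral. This number lies in the conjugate sector, which the factor $(\ii u)^s=u^se^{\ii\pi s/2}$ maps onto $\mathcal C$. The induction is complete. As $s<1$, we get $F_n(0|\theta)=2\int_0^\infty\Re P_n(u)\,du\geq0$.

\paragraph{The case $\nu>0$.} We compute the Mellin transform in $\theta$. Put $s_0=s_n=0$ and $m_j=\nu-s_{j-1}-s_j$, and assume that $\Re s_k>0$ for $1\leq k<n$ and $\Re m_j>0$ for all $j$.

Let first $\sigma_j>0$. The recurrence for $Z$ and Euler's beta integral give
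\[
\int_0^\infty Z_{k+1}^{\,s_{k+1}-\nu}\,Z_k^{-s_{k+1}}\,\theta_k^{s_k-1}d\theta_k=\frac{\Gamma(s_k)\Gamma(m_{k+1})}{\Gamma(\nu-s_{k+1})}\;\sigma_{k+1}^{-m_{k+1}}\,Z_k^{\,s_k-\nu}\,Z_{k-1}^{-s_k}.
\]
Using this for $k=n-1,\dots,1$, we find
\begin{equation}\label{MelZ}
\int Z^{-\nu}\prod_{k=1}^{n-1}\theta_k^{s_k-1}d\theta_k=\frac1{\Gamma(\nu)}\prod_{j=1}^n\Gamma(m_j)\,\sigma_j^{-m_j}\prod_{k=1}^{n-1}\frac{\Gamma(s_k)}{\Gamma(\nu-s_k)} .
\end{equation}
The hypergeometric nature of powers of such polynomials is studied in \cite{RV}.

Now let $\Re\sigma_j>0$ and $\psi=\max_j|\arg\sigma_j|$. By induction $|\arg\rho_j|\leq\psi$, and the ratio of $|\rho_j|$ to its value at $(|\sigma_1|,\dots,|\sigma_n|)$ lies between $\cos^j\psi$ and $\cos^{-j}\psi$. So \eqref{MelZ} converges absolutely and remains valid, and for $\Re\sigma_j=1$ the integral of the absolute value grows at most polynomially in $\sigma$. We may thus integrate over $\sigma$. By \eqref{power}, the Mellin transform of $F_n(0|\theta)$ converges absolutely and equals
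\[
M(s)=\frac1{\Gamma(\nu)}\prod_{j=1}^n2^{m_j/2-1}\,\Gamma\Bigl(\frac{m_j}2\Bigr)\prod_{k=1}^{n-1}\frac{\Gamma(s_k)}{\Gamma(\nu-s_k)} .
\]

By the duplication formula,
\[
\frac{\Gamma(s)}{\Gamma(\nu-s)}=2^{2s-\nu}\,h_0(s)\,h_1(s),\qquad h_\epsilon(s)=\frac{\Gamma\bigl(\frac{s+\epsilon}2\bigr)}{\Gamma\bigl(\frac{\nu-s+\epsilon}2\bigr)} .
\]
Let $\epsilon_j\in\{0,1\}$ be the parity of $j$. Attach $h_{\epsilon_k}(s_k)$ to site $k$ and $h_{\epsilon_{k+1}}(s_k)$ to site $k+1$. Up to a positive constant and powers $2^{s_k}$, the function $M$ becomes a product of $n$ factors, one for each site.

For an interior site, write $\epsilon=\epsilon_j$, $s=s_{j-1}$, $s'=s_j$. Gauss's summation of ${}_2F_1(1)$ expresses its factor as
\[
h_\epsilon(s)\,h_\epsilon(s')\,\Gamma\Bigl(\frac{\nu-s-s'}2\Bigr)=\sum_{i=0}^\infty\frac{\Gamma\bigl(\frac{s+\epsilon}2+i\bigr)\,\Gamma\bigl(\frac{s'+\epsilon}2+i\bigr)}{i!\;\Gamma\bigl(\frac\nu2+\epsilon+i\bigr)} .
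\]
The series converges because $\Re m_j>0$. The factor of an end site is $h_\epsilon(s)\Gamma(\frac{\nu-s}2)$. It equals $\Gamma(\frac s2)$ for $\epsilon=0$, and $\pi^{-1/2}\Gamma(\frac{s+1}2)\,\mathrm B(\frac{\nu-s}2,\frac12)$ for $\epsilon=1$, where $\mathrm B$ is the beta function.

Every factor is therefore the Mellin transform of a positive measure. The same is true of their product $M$. By uniqueness of the Mellin transform, $F_n(0|\theta)\geq0$.
\end{proof}

\section{Gauss--Givental representation}\label{sec:GG}

\subsection{Fourier form}

In \eqref{GG} the spectral parameters also enter the boundary factors. We remove this dependence. Let
\[
U_\infty(\pp)=c_\nu^n\,e^{-W}\prod_{k=1}^ne^{a_kb_k}F_1(a_k+b_k)=\lim_{x\to\infty}U(x|\pp).
\]

\begin{proposition}\label{prop:Abel}
We have
\begin{equation}\label{Abel}
\Psi_\lambda(y)=\int d\pp\;e^{\ii\lambda\cdot w}\,U_\infty(\pp).
\end{equation}
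The right hand side is entire in $(\lambda,g)$. It is smooth in $y$, and each of its derivatives grows at most exponentially, locally uniformly in $(\lambda,g)$.
\end{proposition}

\begin{proof}
The last assertions follow from Lemma~\ref{lem:bounds}. To prove \eqref{Abel}, let $g>0$ and $\lambda\in\R^n$.

For $n=1$ formula \eqref{Abel} is an integral of Meijer's type for the Whittaker function, and we check it by the Mellin transform in $X=e^{-y}=a_1b_1$. By \cite[(13.16.12)]{DLMF},
\[
\int_0^\infty e^{-X}\,\Psi_\lambda\,X^{s-1}dX=\frac{2^{-s}\,\Gamma(s\pm\ii\lambda)}{\Gamma(g+s)},\qquad\Re s>0 .
\]
Since $e^{w}=b_1/a_1$, the same transform of the right hand side of \eqref{Abel} is
\[
c_\nu\int_0^\infty\!\!\int_0^\infty da\,db\;a^{s-\ii\lambda-1}b^{s+\ii\lambda-1}F_1(a+b)=c_\nu\,\Gamma(s\pm\ii\lambda)\,\langle\sigma^{-\nu-2s}\rangle_0 .
\]
The two expressions agree by \eqref{power}.

For general $n$, the entry $\zeta_{k,1}$ occurs in \eqref{GG} and \eqref{Abel} only through $a_k$, $b_k$ and the term $-2\zeta_{k,1}$ of $w_k$. In both formulas the integral over it is the one-particle integral with $e^{-y}$ replaced by $e^{-\xi_{k,1}}+e^{-\xi_{k-1,1}}$, times the same factor. Hence the two formulas coincide.
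\end{proof}

By analytic continuation, $\mathbb H\Psi_\lambda=(\lambda\cdot\lambda)\Psi_\lambda$ for all $\lambda$ and $g$. By Proposition~\ref{prop:Fpos}, $U_\infty>0$ for $g\geq0$. In that range $\Psi_0>0$, and $|\Psi_\lambda|\leq\Psi_0$ for real $\lambda$.

\subsection{Asymptotics}

\begin{proposition}\label{prop:asymp}
Let $g\in\R$ and $0<p_1<\dots<p_n$. The function $e^{-p\cdot x}\Psi_{-\ii p}(x)$ is bounded on $\R^n$, and as $x\to\infty$ it tends to
\[
c(p)=\prod_{j<k}\Gamma(p_k\pm p_j)\prod_{k=1}^n\frac{2^{-p_k}\,\Gamma(2p_k)}{\Gamma(g+p_k)} .
\]
\end{proposition}

\begin{proof}
In \eqref{Abel} with top row $x$, shift $\xi_{k,j}\to\xi_{k,j}+x_j$ and $\zeta_{k,j}\to\zeta_{k,j}+x_{j-1}$, where $x_0=0$. The top row becomes zero and $w\to w+x$. The quantities $b_{k,j}$ are unchanged, while $a_{k,j}$ is multiplied by $e^{-\alpha_{j-1}\cdot x}$. By Lemma~\ref{lem:bounds}, the integrand for $e^{-p\cdot x}\Psi_{-\ii p}(x)$ is bounded by $C\exp(p\cdot w-\frac12\sum b_{k,j})$, independently of $x$.

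As new variables take $\zeta_{k,1}$ and, for $j<k$,
\[
s_{k,j}=\xi_{k,j}-\zeta_{k,j+1},\qquad s'_{k,j}=\xi_{k-1,j}-\zeta_{k,j+1}.
\]
This change is unimodular. We have $b_{k,j+1}=e^{s_{k,j}}+e^{s'_{k,j}}$ and $\xi_{j,j}=\sum_{k>j}(s'_{k,j}-s_{k,j})$, whence
\[
p\cdot w=\sum_{j<k}\bigl[(p_k-p_j)s_{k,j}+(p_k+p_j)s'_{k,j}\bigr]-2\sum_kp_k\zeta_{k,1}.
\]
So the majorant is integrable. By dominated convergence the limit is
\[
\prod_{j<k}\Gamma(p_k\pm p_j)\prod_kc_\nu\int_0^\infty b^{2p_k-1}F_1(b)\,db .
\]
The last integral equals $\Gamma(2p_k)\langle\sigma^{-\nu-2p_k}\rangle_0$, and \eqref{power} completes the proof.
\end{proof}

\section{Product formula}\label{sec:prod}

\subsection{Vector fields}

Let $\mathcal M$ be the list of monomials $\eta$, $\theta_k$, $E^\pm_{k,i}$. Each $m\in\mathcal M$ depends on $x$ through the factor $e^{-\alpha_m\cdot x}$, where $\alpha_m=\alpha_0$ for $\eta$ and $\alpha_m=\alpha_k$ at level $k$. We attach to $m$ a constant vector field $X_m$ in the free entries of the pattern:
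\[
\eta:\ \ \tfrac12\partial_{\zeta_{1,1}},\qquad\quad
\theta_k:\ \ \tfrac12\bigl(\partial_{\zeta_{k+1,1}}-\partial_{\zeta_{k,1}}\bigr),\qquad\quad
E^\pm_{k,i}:\ \ X^\pm_{k,i}=\pm\bigl(\partial_{v^\pm_i}+\partial_{v^\pm_{i+1}}\bigr).
\]
In all cases $X_mw=-\alpha_m$. The monomials and fields are modelled on the pattern form of the Littlewood--Richardson rule \cite{BZ} and on crystal operators \cite{BK}, but we use only the next two lemmas.

\begin{lemma}\label{lem:pair}
For all $m,m'\in\mathcal M$ we have $X_m\ln m'+X_{m'}\ln m=\alpha_m\cdot\alpha_{m'}$.
\end{lemma}

\begin{proof}
Let $[\,\cdot\,]$ be the indicator of a condition. Let $o_i$ and $e_i$ be the odd and the even element of $\{i,i+1\}$. All derivatives below are read off from \eqref{mon}.

Within one level, $X_m\ln m'$ is given by the following table, where $m$ labels the row:
\[
\begin{array}{c|ccc}
&\theta&E^+_j&E^-_j\\\hline
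\theta&1&2&0\\
E^+_i&0&[i\leq j]+[i<j]&(-1)^i\delta_{ij}\\
E^-_i&2&2-(-1)^i\delta_{ij}&2-[i\leq j]-[i<j]
\end{array}
\]
Its symmetrization is identically $2$.

For $m$ of level $k$ and $m'$ of level $k+1$, the pairs $(X_m\ln m',\,X_{m'}\ln m)$ are
\[
\begin{array}{c|ccc}
&\theta&E^+_j&E^-_j\\\hline
\theta&(-\frac12,-\frac12)&(-1,0)&(0,-1)\\
E^+_i&(0,-1)&(-[o_i\leq j],\,-[e_j\leq i])&(-(-1)^i\delta_{ij},\,(-1)^i\delta_{ij}-1)\\
E^-_i&(-1,0)&(-1,0)&(-[e_i>j],\,-[o_j>i])
\end{array}
\]
Each pair sums to $-1$. For $m=\eta$ and $m'$ of level $1$ we get the first row of this table, and $X_\eta\ln\eta=\frac12$. In all remaining cases both derivatives vanish.
\end{proof}

\begin{lemma}\label{lem:bulk}
With $z=x+w$, for each level $k$,
\[
\sum_{i,\pm}E^\pm_{k,i}\,X^\pm_{k,i}W=e^{z_k-z_{k+1}}-e^{x_k-x_{k+1}} .
\]
\end{lemma}

\begin{proof}
Fix the level and the sign, omit them from the notation, and put $E_{N+1}=0$. Since $\tilde v_{N+1}=+\infty$, the relation $E_q=E_{q-1}e^{v_q-\tilde v_q}$ holds for $2\leq q\leq N+1$. The potential $W$ does not contain $v_1$, so the sum over $i$ equals
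\[
\pm\sum_{q=2}^{N+1}(E_{q-1}+E_q)\,\partial_{v_q}W,\qquad
\partial_{v_q}W=e^{v_q}\bigl(e^{-v_{q+1}}+e^{-\tilde v_{q+1}}\bigr)-[q\geq3]\,e^{-v_q}\bigl(e^{v_{q-1}}+e^{\tilde v_{q-1}}\bigr).
\]
For $2\leq q\leq N$, the positive part of the $q$-th term and the negative part of the next one both equal
\[
E_q\bigl(e^{v_q}+e^{\tilde v_q}\bigr)\bigl(e^{-v_{q+1}}+e^{-\tilde v_{q+1}}\bigr),
\]
so they cancel. Only the positive part of the last term survives. For the two signs it is
\[
E^+_{k,2k}\,e^{\zeta_{k+1,k+1}-\xi_{k+1,k+1}}=e^{z_k-z_{k+1}},\qquad E^-_{k,2k-1}\,e^{\xi_{k,k}-\zeta_{k+1,k+1}}=e^{x_k-x_{k+1}} .\qedhere
\]
\end{proof}

\subsection{Commutativity with the Hamiltonian}

\begin{proposition}\label{prop:comm}
If $f$ is smooth and each of its derivatives grows at most exponentially, then $\mathbb H\,T_yf=T_y\,\mathbb Hf$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:bounds} justifies all differentiations and integrations by parts below. With $z=x+w$,
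\begin{equation}\label{diff}
T_y\mathbb Hf-\mathbb HT_yf=\int d\pp\,\Bigl[(\Delta_xU)f(z)+2\nabla_xU\cdot\nabla f(z)+\bigl(V(z)-V(x)\bigr)Uf(z)\Bigr].
\end{equation}

Regard \eqref{U} as a function of the pattern and of independent variables $m\in\mathcal M$. Put $\delta_m=m\,\partial_m$, and let $X_m^\circ$ be the field $X_m$ applied with all $m'\in\mathcal M$ held fixed. Then
\[
\nabla_x=-\sum_m\alpha_m\delta_m,\qquad X_m=X^\circ_m+\sum_{m'}(X_m\ln m')\,\delta_{m'} .
\]
Since $X_mw=-\alpha_m$, we have $\nabla_xU\cdot\nabla f(z)=\sum_m\delta_mU\cdot X_m[f(z)]$. Integrate this term by parts. By Lemma~\ref{lem:pair},
\[
\Delta_xU-2\sum_mX_m\delta_mU=-2\sum_mX^\circ_m\delta_mU .
\]
Hence \eqref{diff} vanishes once we prove
\begin{equation}\label{key}
-2\sum_mX^\circ_m\delta_mU=\bigl(V(x)-V(z)\bigr)U .
\end{equation}

By \eqref{F}, the function $U$ is a constant times $e^{-W-\sum E^\pm_{k,i}}\int d\sigma\,e^{-B}Z^{-\nu}$, where
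\[
B=\sum_{k=1}^n\Bigl(\sigma_kr_k-\frac{\sigma_k^2}2-a_kb_k\Bigr)-\eta(a_1+b_1).
\]
Put $d_k=a_k-b_k$, $t_k=\sigma_k-r_k$ and $\tilde\sigma_k=\sigma_k-\eta\,\delta_{k,1}$. Note that $t_k=\tilde\sigma_k-a_k-b_k$. At fixed $\eta$,
\[
\partial_{\zeta_{k,1}}B=\tilde\sigma_kd_k,\qquad\partial_{\xi_{k,1}}B=e^{-\xi_{k,1}}\Bigl(2-\frac{\tilde\sigma_k}{b_k}-\frac{\tilde\sigma_{k+1}}{b_{k+1}}\Bigr),
\]
and $B$ contains no other free entries. We now list the contributions to the left hand side of \eqref{key}. Each is written as an operator inserted between $e^{-B}$ and $Z^{-\nu}$.

\paragraph{The monomials $E^\pm_{k,i}$.} They contribute $-2\sum E^\pm_{k,i}\,(X^\pm_{k,i})^\circ(W+B)$. By Lemma~\ref{lem:bulk}, the part with $W$ is exactly the nearest neighbour part of $V(x)-V(z)$. For the part with $B$ we use, with $E^-_{1,2}=0$,
\begin{align*}
E^+_{k,1}&=E_k\,\frac{b_k}{b_{k+1}},&E^+_{k,1}+E^+_{k,2}&=E_k\,b_k\,a_{k+1}\,e^{\xi_{k,1}},\\
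E^-_{k,1}&=E_k\,\frac{b_{k+1}}{b_k},&E^-_{k,1}+E^-_{k,2}&=E_k\,b_{k+1}\,a_k\,e^{\xi_{k,1}} .
\end{align*}
At level $k$ these give
\begin{align*}
\sum_{i,\pm}E^\pm_{k,i}(X^\pm_{k,i})^\circ B&=E_k\Bigl[\frac{b_k}{b_{k+1}}\tilde\sigma_{k+1}d_{k+1}-\frac{b_{k+1}}{b_k}\tilde\sigma_kd_k+(b_ka_{k+1}-b_{k+1}a_k)\Bigl(2-\frac{\tilde\sigma_k}{b_k}-\frac{\tilde\sigma_{k+1}}{b_{k+1}}\Bigr)\Bigr]\\
&=E_k\bigl[\tilde\sigma_{k+1}d_k-\tilde\sigma_kd_{k+1}+2(b_ka_{k+1}-b_{k+1}a_k)\bigr]=E_k\,(t_{k+1}d_k-t_kd_{k+1}).
\end{align*}
So the part with $B$ is
\begin{equation}\label{c1}
\sum_k\theta_k\,(t_kd_{k+1}-t_{k+1}d_k).
\end{equation}

\paragraph{The monomials $\theta_k$.} Here $\delta_m=\vartheta_k$ acts on $Z^{-\nu}$ and $X^\circ_m$ acts on $e^{-B}$. The contribution is
\begin{equation}\label{c2}
\sum_k(\tilde\sigma_{k+1}d_{k+1}-\tilde\sigma_kd_k)\,\vartheta_k .
\end{equation}

\paragraph{The monomial $\eta$.} We have $\delta_\eta e^{-B}=-\eta(\sigma_1-a_1-b_1)e^{-B}$. Applying $-\partial_{\zeta_{1,1}}$ at fixed $\eta$ gives
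\begin{equation}\label{c3}
-\eta d_1\bigl[1+(\sigma_1-a_1-b_1)(\sigma_1-\eta)\bigr]=-\eta d_1\bigl[1+\sigma_1t_1+\eta(a_1+b_1)\bigr].
\end{equation}

\medskip
Since $\partial_{\sigma_j}e^{-B}=t_je^{-B}$, integration by parts in $\sigma$ replaces $t_j$ by $-\partial_{\sigma_j}$ in \eqref{c1}. In \eqref{c3} it replaces $1+\sigma_1t_1$ by $-\sigma_1\partial_{\sigma_1}$. The sum of \eqref{c1}, \eqref{c2} and \eqref{c3} becomes
\[
\sum_{j=1}^nd_jL_j+\eta d_1\bigl[\sigma_1\partial_{\sigma_1}+\vartheta_1-\eta(a_1+b_1)\bigr].
\]
By Lemma~\ref{lem:Z}, this operator multiplies $Z^{-\nu}$ by $-\eta d_1[\nu+\eta(a_1+b_1)]$. As $\eta b_1=e^{-x_1}$ and $\eta a_1=e^{-z_1}$, this factor equals
\[
\bigl(e^{-2x_1}+\nu e^{-x_1}\bigr)-\bigl(e^{-2z_1}+\nu e^{-z_1}\bigr).
\]
This is the boundary part of $V(x)-V(z)$, so \eqref{key} holds.
\end{proof}

\subsection{Eigenvalues}

Real exponential solutions are determined by the quadratic Hamiltonian and their asymptotics alone. We use the probabilistic argument for this from \cite{BO}, adapted to a potential that may be negative.

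\begin{proof}[Proof of Theorem~\ref{thm:prod}]
The function $V_-(t)=\max(0,-e^{-2t}-\nu e^{-t})$ is bounded and integrable on $\R$. Take $\|V_-\|_{L^1}<p_1<\dots<p_n$, write $\Psi=\Psi_{-\ii p}$, and set
\[
u(x)=e^{-p\cdot x}\bigl([T_y\Psi](x)-\Psi(y)\Psi(x)\bigr).
\]
By Proposition~\ref{prop:comm}, $(\Delta+2p\cdot\nabla)u=Vu$. Moreover,
\[
e^{-p\cdot x}[T_y\Psi](x)=\int d\pp\;U(x|\pp)\,e^{p\cdot w}\cdot e^{-p\cdot(x+w)}\Psi(x+w).
\]
By Proposition~\ref{prop:asymp} and Lemma~\ref{lem:bounds} this is bounded in $x$. As $x\to\infty$ it tends to $c(p)\int d\pp\,U_\infty e^{p\cdot w}$, which equals $c(p)\Psi(y)$ by \eqref{Abel}. Thus $u$ is bounded, and $u(x)\to0$ as $x\to\infty$.

The function $u$ is real, so $(\Delta+2p\cdot\nabla)u^2\geq-2V_-(x_1)\,u^2$. Let $x(t)=x+\sqrt2\,\mathsf B(t)+2pt$, where $\mathsf B$ is a standard Brownian motion in $\R^n$. It\^o's formula, with localization, gives
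\[
u(x)^2\leq\mathbb E\,u(x(t))^2+2\sup u^2\cdot\mathbb E\int_0^\infty V_-(x_1(s))\,ds .
\]
Almost surely $x(t)\to\infty$, so the first term tends to zero. The expected occupation density of $x_1(\cdot)$ is at most $1/(2p_1)$. Hence
\[
\sup u^2\leq p_1^{-1}\|V_-\|_{L^1}\,\sup u^2,
\]
and $u=0$.

This proves \eqref{product} for $\ii\lambda$ in an open subset of $\R^n$. By Proposition~\ref{prop:Abel} and Lemma~\ref{lem:bounds}, the integral converges absolutely for all $\lambda\in\C^n$, and both sides are entire in $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pos}]
If $g\geq0$, then $U\geq0$ by Proposition~\ref{prop:Fpos}, and so $K\geq0$.

Conversely, suppose that $K\geq0$. By dominated convergence, for all $p,y\in\R^n$,
\[
\Psi_{-\ii p}(y)=\lim_{x\to\infty}\int dz\;K(x,y,z)\,e^{p\cdot(z-x)}\geq0 .
\]
If $g<0$, choose $\max(0,-g-1)<p_1<-g<p_2<\dots<p_n$. Then $c(p)<0$, which contradicts Proposition~\ref{prop:asymp}.
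\end{proof}

\section{Convolution}\label{sec:conv}

\begin{lemma}\label{lem:refl}
We have $K(x,y,z)=K(z,y,x)$.
\end{lemma}

\begin{proof}
Consider the substitution
\[
\zeta_{k,j}\to\zeta_{k,j}+\ln(b_{k,j}/a_{k,j}),\qquad x\to x+w .
\]
At fixed $\xi$ it is a reflection in each $\zeta_{k,j}$, so it preserves $d\pp$. It interchanges $a_{k,j}$ and $b_{k,j}$. We have
\begin{equation}\label{prodab}
\prod_{i=1}^j\frac{b_{k,i}}{a_{k,i}}=\frac{\exp\bigl(\sum_{i<j}(\xi_{k,i}+\xi_{k-1,i})-2\sum_{i\leq j}\zeta_{k,i}\bigr)}{e^{-\xi_{k,j}}+e^{-\xi_{k-1,j}}},
\end{equation}
which equals $e^{w_k}$ for $j=k$. Hence $\ul\zeta_k\to\ul\zeta_k+w_k$ and $w\to-w$, while $\eta$ and $E_k$ are unchanged.

Next, with $E^-_{k,2k}=0$,
\[
E^\pm_{k,2j-1}+E^\pm_{k,2j}=E_k\exp\Bigl(\pm\sum_{i\leq j}(\zeta_{k+1,i}-\zeta_{k,i})+\sum_{i\leq j}\xi_{k,i}-\sum_{i<j}\xi_{k\pm1,i}\Bigr)\bigl(e^{-\xi_{k,j}}+e^{-\xi_{k\pm1,j}}\bigr).
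\]
By \eqref{prodab} the substitution interchanges these two expressions. So it preserves $U$ and interchanges $x$ with $z=x+w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
Let first $g>0$. By Lemma~\ref{lem:bounds}, the functions of $z$
\[
K(x,y,z),\qquad K'(x,y,y',z)=\int du\;K(x,y,u)\,K(u,y',z)
\]
are continuous and decay faster than any exponential. By Theorem~\ref{thm:prod}, their integrals against $\Psi_\lambda(z)$ are $\Psi_\lambda(x)\Psi_\lambda(y)$ and $\Psi_\lambda(x)\Psi_\lambda(y)\Psi_\lambda(y')$. Lemma~\ref{lem:inj} shows that $K$ is symmetric in $x,y$ and that $K'$ is symmetric in $x,y,y'$. Both are entire in $g$, so these symmetries hold for all $g$. With Lemma~\ref{lem:refl} we obtain the full symmetry of $K$.

Now let $g\geq0$. By Theorem~\ref{thm:pos}, and Theorem~\ref{thm:prod} with $\lambda=0$, the measure \eqref{conv} is a probability measure. It is commutative and associative on point masses by the symmetries just proved. By Fubini's theorem the same holds on all finite measures. The functions $\Psi_\lambda/\Psi_0$ with real $\lambda$ are bounded, and they are multiplicative by Theorem~\ref{thm:prod}.

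Finally, with respect to the measure $\Psi_0^2\,dz$ the translation by $y$ has kernel $K(x,y,z)/\bigl(\Psi_0(x)\Psi_0(y)\Psi_0(z)\bigr)$. This kernel is nonnegative, symmetric in $x,z$, and has integral one. Hence it is a contraction of every $L^q$.
\end{proof}

\appendix

\section{Bounds}

Let $S=\sum_{1\leq j\leq k\leq n}(a_{k,j}+b_{k,j})$, and let $|\cdot|$ denote the maximum norm.

\begin{lemma}\label{lem:bounds}
\begin{enumerate}
\item[(a)] The functions $U$, $U_\infty$ and each of their derivatives in $x$, $y$, $\pp$ are bounded by $Ce^{-S/2}$. The constant is independent of $x,y,\pp$ and locally uniform in $g\in\C$.
\item[(b)] For all $\epsilon,R>0$ we have $e^{-\epsilon S}\leq C\,e^{R|y|-R|\pp|}$.
\end{enumerate}
Consequently, for every $R$ there are $C,R'$ such that $|K(x,y,z)|\leq C\,e^{R'|y|-R|z-x|}$.
\end{lemma}

\begin{proof}
(a) In \eqref{F} take the contours $\sigma_j\in r_j+1+\ii\R$. On them $|Z|\geq1$, $|\arg Z|\leq n\pi/2$, and $|Z|$ is polynomially bounded in $\sigma$ and $\theta$. So $F_n$ and each of its derivatives satisfy a bound
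\begin{equation}\label{Fb}
C\,(1+|r|+|\theta|)^N\,\bigl|e^{-r\cdot r/2}\bigr|,\qquad\Re r_j\geq0,\quad\theta_k\geq0 .
\end{equation}
Furthermore,
\[
\sum_ka_kb_k+\eta(a_1+b_1)-\frac{r\cdot r}2=-\frac12\Bigl(\eta^2+\sum_k(a_k^2+b_k^2)\Bigr).
\]
Also $\theta_k\leq E^+_{k,1}+E^-_{k,1}$, because $E^+_{k,1}E^-_{k,1}=E_k^2$. Thus every derivative of $U$ is bounded by a polynomial in $S$, $\eta$ and $\sum E^\pm_{k,i}$, times $\exp(-S-\eta-\sum E^\pm_{k,i})$. The function $U_\infty$ is the case in which all monomials vanish.

(b) Write $u\prec u'$ if $e^{u-u'}$ is one of the exponentials in $S$. Then $u\leq u'+\ln(1+S)$. Every entry is reached from $0$ by a chain $0\prec\zeta_{k,1}\prec\xi_{k,1}\prec\zeta_{k,2}\prec\cdots$ of at most $2n$ steps. It is joined to the top row by a chain $\cdots\prec\xi_{k,j}\prec\zeta_{k+1,j+1}\prec\xi_{k+1,j+1}\prec\cdots$ of at most $2n$ steps. Hence $|\pp|\leq|y|+2n\ln(1+S)$, which gives (b).

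The bound on $K$ follows since $|w|\leq4n|\pp|$.
\end{proof}

\section{Injectivity of the transform}

\begin{lemma}\label{lem:inj}
Let $g>0$, and let $f$ be continuous and decay faster than any exponential. If $\int f\,\Psi_\lambda\,dz=0$ for all $\lambda\in\R^n$, then $f=0$.
\end{lemma}

\begin{proof}
We follow the formal completeness calculation of \cite[Section 3.2]{BDK2} and justify the interchanges needed here. Let $\Phi_\gamma$ be the $GL_n$ Toda wave function, and put
\[
\hat\mu(\rho)=\frac{1}{n!(2\pi)^n}\prod_{j\neq k}\frac1{\Gamma(\ii\rho_j-\ii\rho_k)},\qquad
\hat\mu_{BC}(\lambda)=\frac1{n!(4\pi)^n}\prod_{j<k}\frac1{\Gamma(\pm\ii\lambda_j\pm\ii\lambda_k)}\prod_j\frac{\Gamma(g\pm\ii\lambda_j)}{\Gamma(\pm2\ii\lambda_j)},
\]
\[
\mathcal K(\lambda,\gamma)=\frac{2^{-\ii\ul\gamma}\prod_{j,k}\Gamma(\ii\gamma_j\pm\ii\lambda_k)}{\prod_{j<k}\Gamma(\ii\gamma_j+\ii\gamma_k)\prod_j\Gamma(g+\ii\gamma_j)} .
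\]
Let $\gamma,\rho\in(\R-\ii)^n$. We use three identities from \cite[Theorem 2.3, Appendix D, Section 3.1]{BDK2}. They are the Mellin--Barnes representation, a limit of Gustafson's integral \cite{G}, and the eigenvalue equation for the dual Baxter operator of \cite{GLO}:
\begin{align*}
\Psi_\lambda(z)&=e^{e^{-z_1}}\int d\rho\;\hat\mu(\rho)\,\mathcal K(\lambda,\rho)\,\Phi_\rho(z),\\
\int_{\R^n}d\lambda\;\hat\mu_{BC}(\lambda)\,\mathcal K(\lambda,\gamma)\,\mathcal K(\lambda,\rho)&=2^{-\ii\ul\gamma-\ii\ul\rho}\prod_{j,k}\Gamma(\ii\gamma_j+\ii\rho_k),\\
\int d\rho\;\hat\mu(\rho)\,2^{-\ii\ul\gamma-\ii\ul\rho}\prod_{j,k}\Gamma(\ii\gamma_j+\ii\rho_k)\,\Phi_\rho(z)&=e^{-2e^{-z_1}}\,\Phi_{-\gamma}(z).
\end{align*}
Together they give
\begin{equation}\label{inv}
\int_{\R^n}d\lambda\;\hat\mu_{BC}(\lambda)\,\mathcal K(\lambda,\gamma)\,\Psi_\lambda(z)=e^{-e^{-z_1}}\,\Phi_{-\gamma}(z),
\end{equation}
provided that the double integral over $(\lambda,\rho)$ converges absolutely.

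To check this, let $l_j$ and $m_j$ be the numbers $|\lambda_j|$ and $|\Re\rho_j|$ in decreasing order. Fix $z$ and $\gamma$. For every $\delta>0$, by \cite[Proposition C.1]{BDK2},
\[
|\Phi_\rho(z)|\leq C\exp\Bigl(-\frac\pi2\sum_{j<k}|\rho_j-\rho_k|+\delta\sum_jm_j\Bigr).
\]
Up to factors $Ce^{\delta\sum(l_j+m_j)}$, Stirling's formula then gives
\begin{align}
|\hat\mu_{BC}(\lambda)\,\mathcal K(\lambda,\gamma)|&\leq\exp\Bigl(\pi\sum_j(n-2j+1)\,l_j\Bigr),\label{b1}\\
|\hat\mu(\rho)\,\mathcal K(\lambda,\rho)\,\Phi_\rho(z)|&\leq\exp\Bigl(\pi\sum_j(n-j+\tfrac12)\,m_j-\pi\sum_{j,k}\max(m_j,l_k)\Bigr).\notag
\end{align}
We have $\sum_{j,k}\max(m_j,l_k)\geq\sum_j\bigl[(n-j)(m_j+l_j)+\max(m_j,l_j)\bigr]$. So the product of the two bounds is at most $\exp\bigl(-\frac\pi2\sum_j\max(m_j,l_j)\bigr)$, and \eqref{inv} follows.

Next we need a bound on $\Psi_\lambda(z)$ that is uniform in $z$. In \eqref{Abel} shift the contour of $\zeta_{k,1}$ by $-\ii\operatorname{sgn}\lambda_k\,(\frac\pi4-\epsilon)$, and the contours of $\zeta_{k,j}$, $j\geq2$, by $-\ii\operatorname{sgn}\lambda_k\,(\frac\pi2-\epsilon)$. By \eqref{Fb}, the function $U_\infty$ remains bounded by $Ce^{-\epsilon'S}$ during the shift, for some $\epsilon'>0$. Since $\Psi_\lambda$ is symmetric in $\lambda$, we may assume $|\lambda_1|\leq\dots\leq|\lambda_n|$. Lemma~\ref{lem:bounds}(b) then yields, for any $\delta>0$,
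\[
|\Psi_\lambda(z)|\leq C\,e^{R|z|}\exp\Bigl(-\sum_j\bigl(\pi(n-j+\tfrac12)-\delta\bigr)\,l_j\Bigr).
\]
For small $\delta$ the product of this bound with \eqref{b1} is integrable in $\lambda$. We may therefore integrate \eqref{inv} against $f(z)$ and change the order of integration.

Write $\gamma=\gamma'-\ii(1,\dots,1)$ with $\gamma'\in\R^n$, so that $\Phi_{-\gamma}(z)=e^{-\ul z}\,\overline{\Phi_{\gamma'}(z)}$. We conclude that the square integrable function $f(z)\,e^{-e^{-z_1}-\ul z}$ has zero $GL_n$ Whittaker transform. This transform is an isometry of $L^2(\R^n)$ into $L^2(\R^n,\hat\mu)$ \cite{K,W}, so $f=0$.
\end{proof}

\end{document}
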